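# Auslander–Reiten and grade bijections characterise Auslander–Gorenstein noetherian rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klász, Kleinau, Marczinzik and Marquardt characterised finite-dimensional Auslander–Gorenstein algebras by the Auslander–Reiten bijection and by the grade bijection. We extend both characterisations, and the formula identifying the two bijections, to all two-sided noetherian rings. We also replace bijectivity by weaker covering conditions. For fully bounded noetherian rings, including all noetherian PI rings, we show that it suffices to test simple modules. For Noether algebras this removes the Cohen–Macaulay hypothesis from two results of Shen.

## 1. Introduction

Throughout, A is a nonzero two-sided noetherian ring. Modules are right modules unless stated otherwise and need not be finitely generated (f.g.). We write E(M) for the injective envelope, E^i(M) for the terms of the minimal injective resolution, and fd and id for flat and injective dimension. The *grade* of M is inf{i : Ext^i(M,A) ≠ 0}.

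The ring A satisfies the *Auslander condition* if fd E^i(A) ≤ i for all i. This condition is left–right symmetric [FGR, Theorem 3.7]. The ring is *Iwanaga–Gorenstein* if id(A_A) and id(_AA) are finite. It is *Auslander–Gorenstein* if it has both properties.

### Previous results

Let A be a finite-dimensional algebra. Klász, Kleinau, Marczinzik and Marquardt [KKMM] proved that the following are equivalent.

1. A is Auslander–Gorenstein.
2. A is Iwanaga–Gorenstein, and S ↦ soc Ext^{grade S}(S,A) is a bijection from simple right modules to simple left modules.
3. Every indecomposable injective has a finite minimal projective resolution, and taking its last term gives a bijection onto the indecomposable projectives.

The implications 1 ⇒ 3 and 1 ⇒ 2 are due to Auslander–Reiten [AR] and Iyama [Iy]. The two bijections agree by [KMT].

The strongest extension I know is due to Shen [Sh2, Theorem 1.4]. It concerns Noether algebras, that is, module-finite algebras over a commutative noetherian ring. He proves 1 ⇔ 2 when the bijection is required over every central localisation A_𝔭. He shows that the simple modules of A itself suffice when A is Cohen–Macaulay. That theorem does not treat condition 3.

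### The two bijections over a noetherian ring

Let Sp A and Sp A^op be the sets of isomorphism classes of indecomposable injective right and left modules. A module C is *cotorsion* if Ext¹(F,C) = 0 for all flat F. Let Fl A be the set of isomorphism classes of indecomposable flat cotorsion right modules.

Iterating flat covers gives the minimal flat resolution of a module M:

$$0\to \Omega^{i+1}M\to F_i(M)\to \Omega^iM\to 0,\qquad \Omega^0M=M.$$

**Definition.** A has an *Auslander–Reiten bijection* if every I ∈ Sp A has finite flat dimension d, the module ψ(I) = Ω^d I is indecomposable, and ψ: Sp A → Fl A is bijective.

For example, over ℤ the resolution 0 → ℤ_p → ℚ_p → ℤ(p^∞) → 0 shows that ψ sends the Prüfer group to the p-adic integers.

For I ∈ Sp A, the nonzero f.g. submodules U ⊆ I are directed by reverse inclusion. Put

$$H^i_I(M)=\varinjlim_U \operatorname{Ext}^i(U,M),\qquad g(I)=\inf\{i: H_I^i(A)\ne0\}.$$

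These are a form of Kanda's extension groups between atoms and objects [Ka]. If g(I) is finite, let G(I) be the left module H_I^{g(I)}(A). For a simple module S we have g(E(S)) = grade S and G(E(S)) = Ext^{grade S}(S,A).

**Definition.** A has a *grade bijection* if for every I ∈ Sp A the number g(I) is finite and G(I) is uniform, and h(I) = E(G(I)) defines a bijection Sp A → Sp A^op.

There is a canonical bijection Φ: Sp A^op → Fl A, recalled in Section 3. Over a finite-dimensional algebra, Φ is vector space duality, Fl A consists of the indecomposable projectives, and the two bijections are those of [KKMM].

### New results

**Theorem A.** *For a two-sided noetherian ring A, the following are equivalent.*

- **(1)** *A satisfies the Auslander condition, and every indecomposable injective right or left module has finite flat dimension.*
- **(2)** *Every I ∈ Sp A has finite flat dimension, and A has a grade bijection.*
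- **(2′)** *Every I ∈ Sp A has finite flat dimension, and every J ∈ Sp A^op is a direct summand of E(G(I)) for some I ∈ Sp A.*
- **(3)** *A has an Auslander–Reiten bijection.*
- **(3′)** *Every I ∈ Sp A has finite flat dimension, and every F ∈ Fl A is a direct summand of Ω^d X for some injective X and some d ≥ 0.*

*When they hold,*

$$\psi(I)\cong\Phi(h(I)),\qquad g(I)=\operatorname{fd}I=\operatorname{fd}h(I),\qquad \operatorname{id}(A_A)=\operatorname{id}({}_AA).$$

*In particular, A is Auslander–Gorenstein if and only if these conditions hold and A has finite self-injective dimension on at least one side.*

The last proviso is automatic when Sp A is finite, so Theorem A contains the theorem of [KKMM]. Conditions (2′) and (3′) require neither indecomposability nor injectivity of an assignment. They therefore strengthen that theorem for finite-dimensional algebras too.

**Corollary B.** *A two-sided artinian ring is Auslander–Gorenstein if and only if every indecomposable projective module is a direct summand of Ω^d X for some injective X and some d ≥ 0.*

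The ring A is *fully bounded noetherian* (FBN) if, in each prime factor ring, every essential one-sided ideal contains a nonzero two-sided ideal. Noetherian PI rings, and hence all Noether algebras, are FBN. Consider the following condition.

> **(∗)** For every simple module S there is a flat module F of finite injective dimension d such that E(S) is a direct summand of the last term E^d(F).

**Theorem C.** *Let A be an FBN ring.*

**(a)** *A satisfies the Auslander condition if and only if fd E(S) = grade S for every simple module S. The value ∞ is allowed.*

**(b)** *Condition (∗) holds if and only if A satisfies the Auslander condition and every simple module has finite grade.*

**(c)** *The following are equivalent.*

- **(i)** *A is Auslander–Gorenstein.*
- **(ii)** *A is Iwanaga–Gorenstein, and S ↦ soc Ext^{grade S}(S,A) is a bijection from simple right modules to simple left modules.*
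- **(iii)** *The left module A has finite injective dimension, and every simple left module embeds in Ext^{grade S}(S,A) for some simple S.*
- **(iv)** *A is Iwanaga–Gorenstein and satisfies (∗).*

*If A has finitely many maximal ideals, then (∗) alone is equivalent to these conditions.*

Shen proved (a) and (i) ⇔ (ii) for Cohen–Macaulay Noether algebras [Sh2, Corollary 1.2, Theorem 1.4]. Theorem C removes the Cohen–Macaulay hypothesis and weakens module-finiteness to full boundedness.

Theorem C also recovers the Auslander property in two older results. Stafford and Zhang [SZ] proved it for noetherian PI rings of finite injective dimension n with Ext^n(S,A) ≠ 0 for all simple S. This is the case F = A of (iv). Teo [Te] proved it for local FBN rings of finite global dimension. For these, (iii) holds by Lemma 6.4.

I do not know whether Theorem C holds for all noetherian rings.

## 2. The functors H_I

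For a f.g. module M, a flat module F and an injective left module J, there are standard natural isomorphisms

$$\operatorname{Ext}^i(M,F)\cong F\otimes \operatorname{Ext}^i(M,A),\qquad \operatorname{Tor}_i(M,J)\cong \operatorname{Hom}(\operatorname{Ext}^i(M,A),J).\tag{2.1}$$

Every nonzero f.g. module has a simple quotient, so the second gives

$$\operatorname{id}(A_A)=\sup_{J\in \operatorname{Sp}A^{op}}\operatorname{fd}J=\sup_{T\text{ simple left}}\operatorname{fd}E(T).\tag{2.2}$$

We use the left–right mirror images of all statements freely. We also use that every injective module is a direct sum of indecomposable ones.

The functors H_I^i have long exact sequences and commute with direct sums. We set H_I^i = 0 for i < 0.

**Lemma 2.1.** *Let I ∈ Sp A.*

(a) *For flat F there is a natural isomorphism H_I^i(F) ≅ F ⊗ H_I^i(A).*

(b) *For every M we have H_I^i(M) ≅ H_I^0(E^i(M)). This group is nonzero exactly when I is a direct summand of E^i(M).*

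*Proof.* Part (a) follows from (2.1).

For (b), a map f: U → M has nonzero class in H_I^0(M) exactly when it is injective. Thus, for E injective, H_I^0(E) ≠ 0 exactly when I is a summand of E.

The groups H_I^i(M) are the cohomology of the complex H_I^0(E^•(M)). Each differential ∂ of E^•(M) has essential kernel, so ∂f is never injective. Hence this complex has zero differential. ∎

So g(I) is the first degree in which I occurs in E^•(A). Moreover, if F is flat and I is a summand of E^i(F), then g(I) ≤ i.

**Lemma 2.2.** *Let I ∈ Sp A and g = g(I), and let fd X ≤ d < ∞. Then H_I^i(X) = 0 for i < g − d. If g is finite, then*

$$H_I^{g-d}(X)\cong\operatorname{Tor}_d(X,G(I)).$$

*In particular g(I) ≤ fd I.*

*Proof.* We use induction on d. The case d = 0 is Lemma 2.1(a).

For d ≥ 1, take an exact sequence 0 → K → F → X → 0 with F free, so that fd K ≤ d − 1. For i < g we have H_I^i(F) = 0, and therefore

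$$H_I^i(X)\cong\ker\big(H_I^{i+1}(K)\to H_I^{i+1}(F)\big).$$

For i < g − d this vanishes by induction.

Now let i = g − d. If d = 1, the kernel is ker(K ⊗ G(I) → F ⊗ G(I)) = Tor₁(X,G(I)). If d ≥ 2, then H_I^{i+1}(F) = 0. The kernel is then Tor_{d−1}(K,G(I)) ≅ Tor_d(X,G(I)).

The last assertion follows from H_I^0(I) ≠ 0. ∎

The inequality g(I) ≤ fd I is proved for Noether algebras in [Sh1], and is recorded in §3 of that paper as unknown for general noetherian rings. Together with Lemma 2.1(b), it gives

$$A\text{ satisfies the Auslander condition}\iff \operatorname{fd}I=g(I)\text{ for all }I\in\operatorname{Sp}A.\tag{2.3}$$

The next lemma extends [KKMM, Lemmas 2.2–2.3] and [Sh2, Lemma 4.1].

**Lemma 2.3.** *Let I, I′ ∈ Sp A, with d = fd I and g(I′) finite. If Tor_d(I,V) ≠ 0 for some submodule V ⊆ G(I′), then I′ ≅ I and g(I) = d.*

*Proof.* The functor Tor_d(I,−) is left exact. So Lemma 2.2 gives

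$$H_{I'}^{g(I')-d}(I)\cong\operatorname{Tor}_d(I,G(I'))\neq0.$$

As I is indecomposable injective, Lemma 2.1(b) forces g(I′) = d and I′ ≅ I. ∎

## 3. Flat cotorsion modules

We use the following known facts.

- **Flat covers** [BEE, Xu]. Every module M has a flat cover π: F → M. It is surjective, every map from a flat module to M lifts through it, and every endomorphism u of F with πu = π is invertible. Its kernel is cotorsion and contains no nonzero direct summand of F. So if M is cotorsion, all F_i(M) and Ω^i M are cotorsion.
- **Cotorsion modules** [Xu]. If C is cotorsion, then Ext^i(X,C) = 0 for i > fd X. Character modules Y⁺ = Hom_ℤ(Y,ℚ/ℤ) are pure-injective. Over a noetherian ring, a flat module is cotorsion if and only if it is pure-injective.
- **The functor category** [Pr, §12.1]. Let 𝒞 be the Grothendieck category of additive functors from f.g. left modules to abelian groups. Then N ↦ N ⊗ − is an equivalence from pure-injective modules to injective objects of 𝒞. In particular, each member of Fl A has a local endomorphism ring.
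- **Huang's theorem** [Hu]. A two-sided noetherian ring satisfies the Auslander condition if and only if id F_i(X) ≤ i for all injective X and all i ≥ 0.

The bijection below is an instance of Herzog's elementary duality [He]. We prove the form we need.

**Proposition 3.1.** *There is a bijection Φ: Sp A^op → Fl A such that, for every f.g. left module W,*

$$\Phi(J)\otimes W\ne0\iff \operatorname{Hom}(W,J)\neq0.\tag{3.1}$$

*It satisfies id Φ(J) = fd J. Moreover, the injective dimension of a flat cotorsion module is the supremum of the injective dimensions of its indecomposable summands.*

*Proof.* Let V be a f.g. uniform left module. The non-injective maps out of V form a subfunctor of Hom(V,−). Let Θ_V ∈ 𝒞 be the quotient.

Given monomorphisms f₁: V → W₁ and f₂: V → W₂, their pushout gives a monomorphism g₁f₁ = g₂f₂. So any two nonzero subfunctors of Θ_V intersect nontrivially. The injective envelope of Θ_V is therefore N_V ⊗ − for an indecomposable pure-injective module N_V.

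Let F be flat cotorsion. Call a f.g. left module V *critical for F* if F ⊗ V ≠ 0 and F ⊗ (V/V′) = 0 for every nonzero V′ ⊆ V. Nonzero submodules of such a V are again critical. Also V is uniform: if V′ ∩ V″ = 0 with both nonzero, then V′ embeds in V/V″, which gives F ⊗ V′ = 0.

Let V be critical for F and choose 0 ≠ x ∈ F ⊗ V. The transformation f ↦ (1 ⊗ f)(x) kills exactly the non-injective maps. It thus embeds Θ_V in the injective object F ⊗ −. We conclude:

> (†) If V is critical for F, then N_V is a direct summand of F, and V is critical for N_V.

Applying (†) to N_V shows that N_{V′} ≅ N_V for every nonzero V′ ⊆ V.

If W is f.g. and F ⊗ W ≠ 0, then W has a quotient that is critical for F, since W is noetherian. By (†), some indecomposable summand N of F has N ⊗ W ≠ 0. Taking W = Ext^i(M,A) in (2.1) proves the last assertion.

*Definition of Φ.* For J ∈ Sp A^op, the module J⁺ is flat cotorsion, and J⁺ ⊗ W ≅ Hom(W,J)⁺ for f.g. W. Choose V critical for J⁺. A nonzero map V → J must be injective, so we may assume V ⊆ J. Put Φ(J) = N_V. Any two choices of V intersect nontrivially, so this is well defined.

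*Proof of (3.1).* If Φ(J) ⊗ W ≠ 0, then J⁺ ⊗ W ≠ 0 by (†), so Hom(W,J) ≠ 0. Conversely, let f: W → J be nonzero. Then f(W) ∩ V is a subquotient of W that N_V ⊗ − does not kill, so N_V ⊗ W ≠ 0. Now (2.1) and (3.1) give id Φ(J) = fd J.

*Injectivity.* If Φ(J) ≅ Φ(J′), then V is critical for (J′)⁺ by (3.1). So V embeds in J′, and J′ ≅ J.

*Surjectivity.* Let F ∈ Fl A and let V be critical for F. Then F ≅ N_V by (†). Put J = E(V). For V′ ≠ 0, a nonzero map V/V′ → J would make a nonzero submodule of V a subquotient of V/V′. This contradicts criticality. So V is critical for J⁺, and F ≅ Φ(J). ∎

The next lemma replaces the radical argument of [KKMM, §2.2].

**Lemma 3.2.** *Let X and N be cotorsion, let d ≥ 1, and suppose id N < d. Then no nonzero flat direct summand F of Ω^d X is isomorphic to a direct summand of F₀(N). In particular, every such F has id F ≥ d.*

*Proof.* Suppose F₀(N) = F ⊕ F′, and let π: F₀(N) → N be the cover. Extend π|_F to Ω^d X by zero on a complement of F. Since N is cotorsion,

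$$\operatorname{Ext}^1(\Omega^{d-1}X,N)\cong\operatorname{Ext}^d(X,N)=0.$$

So this map extends to F_{d−1}(X), and then lifts through π to a map v: F_{d−1}(X) → F₀(N).

Let u: F → F_{d−1}(X) be the inclusion. Let w be the endomorphism of F ⊕ F′ given by vu on F and by the inclusion on F′. Then πw = π, so w is invertible and u is a split monomorphism. The kernel of the flat cover F_{d−1}(X) → Ω^{d−1}X now contains a nonzero direct summand, which is impossible.

For the last assertion take N = F. ∎

## 4. Constructing the bijections

The first part of the next proposition extends [AR, Proposition 5.4]. The second extends the comparison in [KMT], and is related to the known dualities for modules of a fixed grade [Bj, Iy].

**Proposition 4.1.** *Suppose A satisfies the Auslander condition, and let d ≥ 0. Then I ↦ Ω^d I is a bijection*

$$\{I\in\operatorname{Sp}A:\operatorname{fd}I=d\}\longrightarrow\{F\in\operatorname{Fl}A:\operatorname{id}F=d\}$$

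*with inverse F ↦ E^d(F). For each such I, the module G(I) is uniform and Φ(E(G(I))) ≅ Ω^d I.*

*Proof.* For d = 0, both sets consist of the indecomposable flat injective modules and both maps are the identity. So assume d ≥ 1 in Steps 1 and 2.

**Step 1: from I to F.** Let fd I = d and F = Ω^d I = F_d(I). By Huang's theorem and Lemma 3.2, every nonzero summand of F has injective dimension exactly d.

Put E = E^d(F), which is nonzero. Let η ∈ Ext^d(I,F) and ξ ∈ Ext^d(E,F) be the classes of the minimal flat resolution of I and the minimal injective resolution of F. Comparing with the injective resolution gives c: I → E with η = c^∗ξ.

Since id F_j(I) ≤ j, for every M the connecting maps

$$\operatorname{Ext}^j(M,\Omega^jI)\to\operatorname{Ext}^{j+1}(M,\Omega^{j+1}I)$$

are surjective. Hence Hom(M,I) → Ext^d(M,F), f ↦ f^∗η, is surjective. Passing to colimits, for every I′ ∈ Sp A the composite

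$$H^0_{I'}(I)\xrightarrow{\ c\ }H^0_{I'}(E)\cong H^d_{I'}(F)\tag{4.1}$$

is surjective.

The target is nonzero for some I′. So c is injective on a nonzero submodule of the uniform module I, and hence is injective. A complement of c(I) in E is killed by every H^0_{I′}, so it is zero. Thus E^d(F) ≅ I.

Every nonzero summand of F contributes a nonzero summand to E^d(F). So F is indecomposable.

**Step 2: every F arises.** Let F ∈ Fl A with id F = d, and define E and ξ as above. By Lemma 2.1 and (2.3), fd E^j(F) ≤ j for all j.

Let I be an indecomposable summand of E, with inclusion ι and projection p. The class ι^∗ξ ∈ Ext^d(I,F) is nonzero, because its image in H_I^d(F) ≅ H_I^0(E) is the class of ι. As F is cotorsion, fd I ≥ d. So fd I = d.

Put F′ = Ω^d I, which lies in Fl A by Step 1. Let η ∈ Ext^d(I,F′) be the class of the flat resolution.

Since F is cotorsion, dimension shifting gives a: F′ → F with a_∗η = ι^∗ξ. Since F′ is cotorsion, Ext^{j+1}(E^j(F),F′) = 0 for all j. Dimension shifting along E^•(F) therefore gives b: F → F′ with b_∗ξ = p^∗η. Then

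$$(ba)_*\eta=\iota^*b_*\xi=\iota^*p^*\eta=\eta\ne0.$$

So 1 − ba is not invertible. As End(F′) is local, ba is invertible. Since F is indecomposable, F ≅ F′.

**Step 3: the uniform submodules of G(I).** Now let d ≥ 0 and fd I = d. Write F = Ω^d I = Φ(J). By (2.3), G(I) = H_I^d(A). Let V ⊆ G(I) be f.g. and uniform, and put J′ = E(V). We claim that J′ ≅ J.

Choose a f.g. left module W with Tor_d(I,W) ≠ 0. By (2.1) there is a nonzero map Ext^d(W,A) → I. Let U₀ be its image. For j < d,

$$\operatorname{Hom}(\operatorname{Ext}^d(W,A),E^j(A))\cong\operatorname{Tor}_d(E^j(A),W)=0.$$

So for every U ⊆ U₀ and j < d we have Hom(U,E^j(A)) = 0, and hence Ext^j(U,A) = 0.

As V is finitely presented, its inclusion in G(I) factors through Ext^d(U,A) for some nonzero U ⊆ U₀. Let P_• be a resolution of U by f.g. projectives, with P_{−1} = 0. Then Ext^d(U,A) embeds in

$$B=\operatorname{coker}\big(\operatorname{Hom}(P_{d-1},A)\to\operatorname{Hom}(P_d,A)\big).$$

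By the vanishing above, B has projective dimension at most d. Since V embeds in B, we have H^0_{J′}(B) ≠ 0, and Lemma 2.2 gives g(J′) ≤ d. By the left-hand version of (2.3), id Φ(J′) = fd J′ ≤ d.

On the other hand,

$$H_I^d(\Phi(J'))\cong\Phi(J')\otimes G(I)\supseteq\Phi(J')\otimes V\ne0.$$

So id Φ(J′) = d, and I is a summand of E^d(Φ(J′)). The bijection already established gives Φ(J′) ≅ F, which proves the claim. In particular, by (3.1), F ⊗ V ≠ 0 for every nonzero V ⊆ G(I).

**Step 4: G(I) is uniform.** Since I is injective, any nonzero class in H_I^0(I) is carried to any other by an endomorphism of I. Each endomorphism of I lifts to the minimal flat resolution. It thus induces an endomorphism of F compatible with the surjection H_I^0(I) → H_I^d(F) of (4.1). For d = 0, this surjection is the identity.

Hence F ⊗ G(I) ≅ H_I^d(F) is a simple End(F)-module. By Step 3, F ⊗ V = F ⊗ G(I) for every nonzero V ⊆ G(I). As F is flat, two nonzero submodules of G(I) cannot have zero intersection. So G(I) is uniform, and E(G(I)) ≅ J by Step 3. ∎

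## 5. Proofs of Theorem A and Corollary B

The following induction is modelled on [KKMM, §2.2].

**Proposition 5.1.** *Suppose every F ∈ Fl A is a direct summand of Ω^d X for some injective X and some d ≥ 0. Then A satisfies the Auslander condition, and every J ∈ Sp A^op has finite flat dimension.*

*Proof.* We show by induction on r ≥ 0 that id F_r(X) ≤ r for all injective X. Assume this in all degrees below r. The sequences defining the syzygies then give

$$\operatorname{id}\Omega^jX\le j\qquad\text{for all }j\le r\text{ and all injective }X.$$

Let F be an indecomposable summand of F_r(X) = F₀(Ω^r X). By hypothesis, F is a summand of some Ω^d X′ with X′ injective. Lemma 3.2, applied with N = Ω^r X, excludes d > r. So id F ≤ id Ω^d X′ ≤ d ≤ r. By Proposition 3.1, id F_r(X) ≤ r.

Huang's theorem now gives the Auslander condition. We have also shown that id Ω^d X ≤ d for all d. Hence fd J = id Φ(J) is finite for every J ∈ Sp A^op. ∎

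**Proof of Theorem A.** Assume (1). Propositions 3.1 and 4.1 give (2), (3), ψ = Φh and fd h(I) = fd I. By (2.3), g(I) = fd I. Since h is bijective, (2.2) gives id(A_A) = id(_AA).

The implications (2) ⇒ (2′) and (3) ⇒ (3′) are immediate. Proposition 5.1 gives (3′) ⇒ (1).

Assume (2′). All g(I) are finite by Lemma 2.2. Let I ∈ Sp A and d = fd I. Choose a f.g. left module W with Tor_d(I,W) ≠ 0. Choose W′ ⊆ W maximal with Tor_d(I,W/W′) ≠ 0, and put V = W/W′. For every nonzero V′ ⊆ V we have Tor_d(I,V/V′) = 0, and hence Tor_d(I,V′) ≠ 0.

The injective envelope of a uniform submodule of V is a summand of some E(G(I′)). So some nonzero V′ ⊆ V embeds in G(I′), and Lemma 2.3 gives g(I) = d. By (2.3), the Auslander condition holds. By Propositions 4.1 and 3.1, every E(G(I′)) has finite flat dimension. Hence so does every J ∈ Sp A^op, which proves (1).

Finally, an Auslander–Gorenstein ring satisfies (1) by (2.2). Conversely, under (1) the two self-injective dimensions agree, so it suffices that one of them is finite. ∎

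**Proof of Corollary B.** Over an artinian ring, flat modules are projective and all modules are cotorsion. So Fl A is the set of indecomposable projectives. Necessity follows from Theorem A.

Conversely, Proposition 5.1 gives the Auslander condition and shows that every F ∈ Fl A has finite injective dimension. Proposition 4.1 identifies Fl A with the set of those I ∈ Sp A that have finite flat dimension. The sets Fl A and Sp A have the same finite cardinality, so every I has finite flat dimension. Now (2.2) shows that A is Iwanaga–Gorenstein. ∎

## 6. Fully bounded rings

In this section A is FBN. For a f.g. module M, let dim M be its Gabriel–Rentschler Krull dimension. For an arbitrary module Y, write dim Y ≤ t if this holds for all its f.g. submodules. This property is preserved by submodules, quotients, extensions and direct limits.

We use the following facts on both sides. For (B1)–(B3) see [GW, Chapters 9 and 15]. Facts (B4) and (B5) are theorems of Jategaonkar [Ja].

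- **(B1)** For f.g. M, the module A/ann M embeds in a finite direct sum of copies of M. Thus dim M = dim A/ann M.
- **(B2)** For a prime ideal P, the module E(A/P) is a direct sum of copies of one I_P ∈ Sp A, and P ↦ I_P is bijective. The ideal P is maximal if and only if A/P is artinian, if and only if I_P is the envelope of a simple module.
- **(B3)** A f.g. A/P-module is torsion if and only if its dimension is less than dim A/P. By (B1), its annihilator then strictly contains P.
- **(B4)** An A-bimodule that is f.g. on both sides has equal left and right dimension.
- **(B5)** Every nonzero f.g. submodule of I_P has dimension dim A/P.

Write |P| = dim A/P, and let J_P be the left-hand analogue of I_P. Every nonzero one-sided ideal of A/P has annihilator P. Together with (B1), this shows that for f.g. M,

$$\operatorname{Hom}(M,I_P)\ne0\iff\operatorname{ann}M\subseteq P.\tag{6.1}$$

Central localisation is not available, so we move between primes using regular elements and bimodule dimensions. This technique is familiar from work on homological dimensions of PI and FBN rings [Ra, SZ, Te].

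**Lemma 6.1.** *Let Ψ be an additive half exact functor, of either variance, on f.g. modules. If Ψ(M) ≠ 0, then Ψ(A/P) ≠ 0 for some prime P ⊇ ann M.*

*Proof.* Among f.g. modules N with Ψ(N) ≠ 0 and ann N ⊇ ann M, choose one whose annihilator P is maximal.

Suppose 𝔟𝔠 ⊆ P for ideals 𝔟, 𝔠 ⊋ P. Then Ψ kills both N𝔟 and N/N𝔟, which is impossible. So P is prime.

Put R = A/P. By (B3) and maximality, Ψ kills all f.g. torsion R-modules. Some power N^n becomes free over the simple artinian quotient ring of R. Clearing denominators in a basis gives an embedding R^m → N^n with torsion cokernel. Hence Ψ(R) ≠ 0. ∎

**Lemma 6.2.** *Let Y be a left module with dim Y ≤ t, and let P be prime. Then the left module Tor_i(A/P,Y) has dimension at most t for every i.*

*Proof.* We may assume Y is f.g. Put B = A/ann Y. By (B1) and (B4), B has dimension at most t on both sides.

The bimodule Tor_i(A/P,B) is f.g. on both sides, as one sees by resolving either argument. It is a right B-module, so by (B4) its left dimension is at most t.

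Choose an exact sequence 0 → Y′ → B^n → Y → 0. The result follows by induction on i from the exact sequence

$$\operatorname{Tor}_i(A/P,B)^n\to\operatorname{Tor}_i(A/P,Y)\to\operatorname{Tor}_{i-1}(A/P,Y').\qquad∎$$

**Lemma 6.3.** *Let Y be a left module with dim Y ≤ t.*

(a) *If |P| > t and Tor_i(A/P,Y) ≠ 0, then Tor_{i+1}(A/P′,Y) ≠ 0 for some prime P′ ⊋ P.*

(b) *If t = 0, then fd Y is the supremum of those i for which Tor_i(S,Y) ≠ 0 for some simple S.*

*Proof.* (a) Put R = A/P. By Lemma 6.2 and (B3), Tor_i(R,Y) is a nonzero torsion left R-module. So some regular c ∈ R acts on it non-injectively.

This action is induced by the monomorphism of right modules R → R, r ↦ cr. Hence Tor_{i+1}(R/cR,Y) ≠ 0. The annihilator of R/cR strictly contains P, so Lemma 6.1 gives P′.

(b) Suppose Tor_i(M,Y) ≠ 0 with M f.g. Apply Lemma 6.1, and then apply (a) repeatedly. The resulting chain of primes ends at a maximal ideal P with Tor_j(A/P,Y) ≠ 0 for some j ≥ i. The module A/P is semisimple. ∎

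**Lemma 6.4.** *Let M be f.g. If dim M < |P|, then Tor_i(M,J_P) = 0 for all i. Consequently dim Ext^i(M,A) ≤ dim M for all i. In particular, Ext^i(S,A) has finite length when S is simple.*

*Proof.* Put t = |P|, and call a f.g. module *small* if its dimension is less than t. Call a left module Y *good* if

$$\operatorname{Tor}_i(N,Y)=0=\operatorname{Ext}^i(V,Y)$$

for all i ≥ 0, all small right modules N and all small left modules V. Good modules are closed under extensions, direct sums, summands and directed unions. We show that J_P is good.

First let Q be a prime with |Q| = t. Put R = A/Q, and let K be its simple artinian quotient ring. As a left R-module, K is flat, injective and torsion-free. By Lemma 6.2 and (B3), Tor_i(N,R) and Tor_i(R,V) are torsion R-modules when N and V are small. Thus

$$\operatorname{Tor}_i(N,K)\cong\operatorname{Tor}_i(N,R)\otimes_RK=0,\qquad \operatorname{Ext}^i(V,K)\cong\operatorname{Hom}_R(\operatorname{Tor}_i(R,V),K)=0.$$

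So every left K-module is good.

By Zorn's lemma, J_P has a maximal good submodule Y. Put Z = J_P/Y. For small V we have Ext^i(V,J_P) = 0 for all i ≥ 0, using (B5) when i = 0. Hence Ext^i(V,Z) = 0 for all i ≥ 0.

Suppose Z ≠ 0. Let Q be maximal among the annihilators of nonzero submodules of Z. Then Q is prime. Put Z₁ = {z ∈ Z : Qz = 0}. A nonzero f.g. submodule of Z₁ has annihilator Q, has dimension at most t by (B5), and is not small. So |Q| = t by (B1).

For regular c in R = A/Q, the module R/Rc is small. Applying Hom_A(−,Z) to 0 → R → R → R/Rc → 0 shows that c acts bijectively on Z₁. So Z₁ is a module over the quotient ring of R, and is good. Its preimage in J_P is then good, contradicting the maximality of Y. Hence J_P = Y is good.

Finally, by (2.1), every J_P occurring in the injective envelope of Ext^i(M,A) has |P| ≤ dim M. Now apply (B5). ∎

Part (b) of the next lemma is an analogue of Bass's lemma from commutative algebra.

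**Lemma 6.5.** *Let P be a prime ideal.*

(a) *For every prime Q ⊋ P we have fd I_P + 1 ≤ fd I_Q.*

(b) *If P is not maximal and g(I_P) is finite, then g(I_Q) ≤ g(I_P) + 1 for some prime Q ⊋ P.*

*Proof.* (a) We prove the mirror statement for J_P and J_Q. Suppose Tor_i(M,J_P) ≠ 0 with M f.g. By Lemma 6.1 we may take M = A/P′ with P′ prime. Lemma 6.4 gives |P′| ≥ |P| > |Q|.

By (2.1) and (6.1), the annihilator of Ext^i(A/P′,A) lies in P, and hence in Q. So Tor_i(A/P′,J_Q) ≠ 0. Lemma 6.3(a), applied to Y = J_Q, gives fd J_Q ≥ i + 1.

(b) Put g = g(I_P). It suffices to find a prime P′ ⊋ P and j ≤ g + 1 with Ext^j(A/P′,A) ≠ 0. Indeed, then Hom(A/P′,E^j(A)) ≠ 0, so by (6.1) E^j(A) has a summand I_Q with Q ⊇ P′.

The submodules U ⊆ I_P with UP = 0 are cofinal in the system defining H_{I_P}. So Ext^g(U,A) ≠ 0 for one of them. By Lemma 6.1, Ext^g(A/P′,A) ≠ 0 for some prime P′ ⊇ P. If P′ ≠ P, we are done.

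Otherwise, let T be a simple quotient of Ext^g(A/P,A). Then Tor_g(A/P,E(T)) ≠ 0 by (2.1), and dim E(T) ≤ 0 < |P|. Lemma 6.3(a) and (2.1) give a prime P′ ⊋ P with Ext^{g+1}(A/P′,A) ≠ 0. ∎

### Proof of Theorem C(a)

Necessity follows from (2.3). Conversely, assume fd E(S) = grade S for all simple S.

Suppose the Auslander condition fails. By (2.3) and Lemma 2.2, we can choose a prime P that is maximal subject to g(I_P) < fd I_P. Then g(I_P) is finite. By hypothesis, P is not a maximal ideal. With Q as in Lemma 6.5(b),

$$\operatorname{fd}I_P+1\le\operatorname{fd}I_Q=g(I_Q)\le g(I_P)+1.$$

This is a contradiction. ∎

### Proof of Theorem C(b)

Suppose the Auslander condition holds and d = grade S is finite. By Proposition 4.1, F = Ω^d E(S) is as required in (∗).

Conversely, assume (∗). By Lemma 2.1, every simple module has finite grade. By (a) and Lemma 2.2, it suffices to prove fd E(S) ≤ grade S for all simple S. We use induction on r = grade S.

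Let L be flat, let j < r, and let I be an indecomposable summand of E^j(L). Then g(I) ≤ j. If I is the envelope of a simple module, then fd I ≤ j by induction. Otherwise, Lemma 6.4 gives Tor_i(I,T′) = 0 for all i and all simple left modules T′. In both cases Tor_i(I,T′) = 0 for i > j.

Define the cosyzygies of L by C⁰(L) = L and C^{j+1}(L) = E^j(L)/C^j(L). The long exact sequences give

$$\operatorname{Tor}_i(C^j(L),T')=0\qquad\text{for }L\text{ flat},\ T'\text{ simple},\ j\le r,\ i>j.\tag{6.2}$$

Choose F and d for S as in (∗). Then F ⊗ Ext^d(S,A) ≅ Ext^d(S,F) ≠ 0. By Lemma 6.4, Ext^d(S,A) has finite length. So it has a composition factor T with F ⊗ T ≠ 0, and Tor_d(S,E(T)) ≠ 0 by (2.1).

For i > d and f.g. M we have F ⊗ Ext^i(M,A) = 0, so T is not a subquotient of Ext^i(M,A). By (2.1), fd E(T) ≤ d. Hence Tor_d(−,E(T)) is left exact. Since S embeds in C^r(A), it follows that

$$\operatorname{Tor}_d(C^r(A),E(T))\ne0.$$

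By (B5), E(T) is a directed union of modules of finite length. So (6.2) forces d ≤ r.

Now E(S) is a summand of E^d(F) = C^d(F). By (6.2), Tor_i(E(S),T′) = 0 for all i > d and all simple T′. Lemma 6.3(b) gives fd E(S) ≤ d ≤ r. ∎

### Proof of Theorem C(c)

First suppose only that the Auslander condition holds and that every simple module has finite grade. By Proposition 4.1 and Lemma 6.4, each G(E(S)) is uniform of finite length. Its socle σ(S) is therefore simple. Propositions 4.1 and 3.1 show that

$$\sigma\text{ is injective},\qquad \operatorname{fd}E(\sigma(S))=\operatorname{fd}E(S)<\infty.\tag{6.3}$$

Note also that if id(_AA) is finite, then all simple modules have finite grade, by (2.2) and Lemma 2.2.

**(i) ⇒ (ii).** We must show that σ is surjective. Let T be a simple left module. By Theorem A, E(T) = h(I) for some I ∈ Sp A, so T embeds in G(I). Put d = fd I and F_{−1}(I) = 0. By Huang's theorem,

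$$F_{d-1}(I)\otimes T\subseteq F_{d-1}(I)\otimes G(I)\cong H^d_I(F_{d-1}(I))=0.$$

Therefore Tor_d(I,T) = ψ(I) ⊗ T = Φ(E(T)) ⊗ T ≠ 0. By Lemma 6.4, I = I_P with |P| = 0. So I = E(S) for a simple module S, and σ(S) = T.

**(ii) ⇒ (iii)** is immediate.

**(iii) ⇒ (i).** Let S be simple. Then d = fd E(S) is finite by (2.2). By Lemma 6.3(b), Tor_d(E(S),T) ≠ 0 for some simple left module T. By hypothesis, T embeds in some G(E(S′)). Lemma 2.3 gives grade S = d. So the Auslander condition holds by (a).

The hypothesis now says that σ is surjective. By (6.3) and (2.2), id(A_A) = id(_AA) < ∞.

**(i) ⇔ (iv)** follows from (b).

Finally, suppose A has finitely many maximal ideals and satisfies (∗). By (b), statement (6.3) applies. There are finitely many simple modules, so id(_AA) is finite by (2.2). The numbers of simple left and right modules agree, so σ is surjective. Thus (iii) holds. ∎

## 7. The finiteness hypotheses are needed

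**The last sentence of Theorem A.** Over a commutative regular ring, fd E(A/𝔭) = g(E(A/𝔭)) = ht 𝔭. Nagata's regular ring of infinite Krull dimension therefore has both bijections, although its self-injective dimension is infinite.

**Conditions (2) and (2′).** Let k be a field and A = k⟨x,y⟩/(x², y², yx). This algebra is local, and its right socle Hom(k,A) has basis y, xy. As a left module, Hom(k,A) has simple socle k·xy. So A has a grade bijection. But its right socle is not simple, so E(k) is not projective and the Auslander condition fails. The assumption of finite flat dimension therefore cannot be dropped.

**Condition (3′).** Shaul [Sha] constructed a two-sided noetherian ring that satisfies the Auslander condition and has self-injective dimension 1 on one side and ∞ on the other. Choose sides so that id(A_A) = 1. By Propositions 3.1 and 4.1, every F ∈ Fl A has the form Ω^d I with d ≤ 1. The conditions of Theorem A nevertheless fail, since the two self-injective dimensions differ. So the first clause of (3′), which is redundant for artinian rings by Corollary B, is needed in general.
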